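\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\T}{\mathbb{T}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\Ot}{\widetilde O}

\begin{document}

\begin{center}
{\large\bf The intrinsic scale and the growth law of the Boltzmann entropy\\
in weakly coupled symplectic maps}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We determine, to leading order in the weak coupling limit, the whole growth curve of the Boltzmann entropy in the ring of symplectic maps studied numerically by Falcioni, Palatella, Pigolotti, Rondoni and Vulpiani. For a cloud of initial width $\sigma$, an interaction of strength $\epsilon$ is equivalent to a coarse graining at the scale $\Delta_*(t)=\epsilon\min(1,\sigma e^{\lambda t})$, where $\lambda$ is the one-particle Lyapunov exponent at the centre of the cloud. Below this scale the entropy does not depend on the resolution. The proof treats the exact deterministic dynamics and is uniform in the number of particles. It assumes neither uniform hyperbolicity, nor ergodicity, nor molecular chaos. For $\sigma\gg\sqrt\epsilon$ it confirms the onset time and the rate $\lambda$ obtained by replacing the interaction with noise. For $\sigma\ll\sqrt\epsilon$ that approximation fails: the growth starts later, and has rate $2\lambda$ before it crosses over to $\lambda$.
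\end{abstract}

\section{Introduction}

Statistical mechanics assigns two entropies to a dilute system. The entropy of Gibbs belongs to a density in the $\Gamma$ space, and it is conserved by the dynamics. The entropy of Boltzmann belongs to the one-particle density in the $\mu$ space. It can be measured on a single large system, and it can grow \cite{jaynes,lebowitz}.

Chaos enters this picture through coarse graining. A small cloud, observed at a finite resolution, gains entropy at the Kolmogorov--Sinai rate during an intermediate stage \cite{LB,FPV}. The beginning of this stage depends on the resolution, so that this growth is partly a property of the observer.

Falcioni, Palatella, Pigolotti, Rondoni and Vulpiani \cite{FPPRV} asked whether a weak interaction removes this dependence. They simulated a ring of coupled symplectic maps and found a scale below which the Boltzmann entropy is insensitive to the resolution. After a transient, the entropy grew at the one-particle Lyapunov rate. They explained these observations by replacing the interaction with independent noise, in analogy with the decoherence argument of Zurek and Paz \cite{ZP}. They did not derive them from the dynamics.

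The closest analytical results that we know concern linear or linearized motion. For quadratic Hamiltonians and Gaussian states, Bianchi, Hackl and Yokomizo \cite{BHY} proved that the entanglement entropy of a generic subsystem with one degree of freedom grows at the sum of the two largest Lyapunov exponents; see also \cite{AB}. Wang, Dietz, Rosa and Benenti \cite{WDRB} obtained this rate for a classical marginal entropy of a two-body system, by linearizing about the central orbit. A linear growth of such classical entropies had been conjectured by Lakshminarayan \cite{Lak}. Linearization applies only until the cloud folds, whereas the stage of rate $\lambda$ in the model of \cite{FPPRV} comes after the folding, as we shall see.

The aim of this paper is to solve that model in the weak coupling limit, before and after the folding and through saturation. We prove that the intrinsic scale exists, and we compute it. We also find the range of parameters in which the noise approximation predicts the right growth, and the law that replaces it outside this range.

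The tools are classical: Pesin theory \cite{pesin,BP}, shadowing of nonuniformly hyperbolic orbits \cite{katok}, the relation between entropy, exponents and scales \cite{young}, and growth estimates for entire functions \cite{levin}. Two steps are specific to the problem. We show that coupled orbits are shadowed by uncoupled ones without an appreciable change of the initial distribution. We then show that the successive kicks which a particle receives from a neighbour do not cancel.

Section 2 recalls the entropies. Section 3 describes the model and states the results, which are proved in Section 4. Section 5 contains the conclusions.

\section{On fine grained and coarse grained entropies}

Consider $N$ particles with states $x_i=(q_i,p_i)\in\T^2=\R^2/\mathbb Z^2$, evolving under a volume preserving map. Suppose that they are initially independent, and that at each time $t$ they all have the same density $f_t$. Let $[x]_\Delta$ be the cell containing $x$ in the square grid of side $\Delta$; whenever a length is used as a mesh, its inverse is rounded up to an integer. With $H$ the Shannon entropy and $k_B=1$, the Boltzmann entropy is
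\begin{equation}
S_B(t,\Delta)=H([x_1(t)]_\Delta)+2\log\Delta,\qquad S_B(t,0)=-\int f_t\log f_t .
\end{equation}
At fixed $\Delta$ the term $2\log\Delta$ cancels in $\delta S_B(t,\Delta)=S_B(t,\Delta)-S_B(0,\Delta)$. Jensen's inequality, subadditivity and the conservation of the Gibbs entropy $S_G$ give, as in \cite{jaynes},
\begin{equation}\label{jaynes}
0\ \ge\ S_B(t,\Delta)\ \ge\ S_B(t,0)\ \ge\ S_G/N=S_B(0,0).
\end{equation}

We shall use three standard facts. Here $Z$ takes at most $n$ values, $E$ is an event and $\mathcal G$ is a $\sigma$-algebra.
\begin{itemize}
\item[(E1)] If the law of $Z$ changes by $\eta$ in total variation, $H(Z)$ changes by at most $\eta\log n+\log2$. The same holds for $H(Z|V)$ and the joint law of $(Z,V)$.
\item[(E2)] If, given $\mathcal G$, the variable $Z$ takes at most $n'$ values on $E$, then $H(Z|\mathcal G)\le\log n'+\Prob(E^c)\log n+\log 2$.
\item[(E3)] If $\Prob(\{Z=c\}\cap E\,|\,\mathcal G)\le p$ for all $c$, then $H(Z|\mathcal G)\ge\Prob(E)\log(1/p)-1$.
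\end{itemize}
Each follows by conditioning on the indicator of $E$. In (E1), $E$ is the event that two optimally coupled copies agree. By (E2), two random points that are always within $R\Delta$ of each other, with $R\ge1$, have entropies at resolution $\Delta$ that differ by $O(1+\log R)$.

\section{The Boltzmann entropy of the coupled maps}

\subsection{The model}

Fix an even $M\ge2$. On a ring of $N>M$ particles the dynamics is
\begin{equation}\label{model}
q_i'=q_i+p_i,\qquad
p_i'=p_i+F(q_i')+\epsilon\sum_{0<|j-i|\le M/2}\sin2\pi(q_i'-q_j')\pmod 1 .
\end{equation}
We allow any force $F(q)=\nu q+P(q)$, where $\nu$ is an integer and $P$ is a nonconstant real trigonometric polynomial of period one. The model of \cite{FPPRV} has $\nu=0$ and $P(q)=k\sum_j\sin2\pi(q-Y_j)$, where the $Y_j$ are the positions of the obstacles.

As in \cite{FPPRV}, the particles start independently from one Gaussian cloud. Thus $x_i(0)=z+g_i$ mod $\mathbb Z^2$, where the $g_i\in\R^2$ are centred Gaussian vectors of covariance $\sigma^2I$. There is no other randomness.

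We write (\ref{model}) as $x_i'=Tx_i+\epsilon W_i(X)$, with $X=(x_1,\dots,x_N)$. The one-particle map $T$ preserves area, and its Lyapunov exponent
\[
\lambda(z)=\lim_{s\to\infty}s^{-1}\log\|DT^s(z)\|\ge0
\]
exists for almost every $z$.

We make no assumption on $\lambda$. For the force of \cite{FPPRV}, $T$ is conjugate to a standard map. Recent preprints \cite{openai,slij} show that $\lambda>0$ on a set of positive area when the amplitude of that map is large. For $\nu\ge1$ and small $P'$ the map is Anosov, so that $\lambda>0$ almost everywhere. Neither fact is used in the proofs.

\subsection{Results}

Set $L=\log(1/\epsilon)$. We let $\epsilon\to0$, with $\sigma$, $t$ and $\Delta$ depending on $\epsilon$ in such a way that
\begin{equation}\label{scaling}
\frac{\log(1/\sigma)}{L}\to a\in(0,\infty),\quad
\frac tL\to\tau\in(0,\infty),\quad
\frac{\log(1/\Delta)}L\to b\in(0,\infty].
\end{equation}
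The case $b=\infty$ includes $\Delta=0$. Put $\chi=\tau\lambda(z)$ and
\begin{equation}
\Omega(a,b,\chi)=\big(\min\{2a,\;2b,\;a+b-\chi\}\big)_+ .
\end{equation}
This is the length of $[-a,a]\cap[\chi-b,\chi+b]$.

We begin with non-interacting particles, for which $L$ is only a large parameter. The following statement is a precise form of the law observed in \cite{LB}, and it serves as a step towards the interacting case.

\begin{proposition}\label{free}
Let $S_B^0$ be the Boltzmann entropy when the interaction is removed. Under (\ref{scaling}), with $b<\infty$,
\[
\int_{\T^2}\Big|\frac{S_B^0(t,\Delta)}L+\Omega(a,b,\chi)\Big|\,dz\to0 .
\]
\end{proposition}

Our main result is the following.

\begin{theorem}\label{main}
Let $b_*=1+(a-\chi)_+$. For the dynamics (\ref{model}), under (\ref{scaling}),
\[
\int_{\T^2}\ \sup_{N>M}\Big|\frac{S_B(t,\Delta)}L+\Omega\big(a,\min\{b,b_*\},\chi\big)\Big|\,dz\to0 .
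\]
\end{theorem}

The law also holds for the quantity that one measures on a single system.

\begin{corollary}\label{single}
Let $\widehat S_B$ be defined as $S_B$, with the histogram of $x_1(t),\dots,x_N(t)$ in place of the law of $[x_1(t)]_\Delta$. If $b<\infty$ and $N\Delta^2/L\to\infty$, then $\widehat S_B(t,\Delta)/L+\Omega(a,\min\{b,b_*\},\chi)\to0$ in mean over $z$ and the initial condition.
\end{corollary}

The consequences are as follows. All errors are understood in mean over $z$.

\begin{itemize}
\item[a)] \emph{The intrinsic scale.} The two limits combine into
\begin{equation}\label{equiv}
S_B(t,\Delta)=S_B^0\big(t,\max\{\Delta,\Delta_*\}\big)+o(L),\qquad
\Delta_*=\epsilon\min\{1,\sigma e^{\lambda t}\}.
\end{equation}
The interaction is invisible above $\Delta_*$, and the resolution is irrelevant below it. While the entropy is growing, every $b<b_*$ gives a strictly larger limit than $b_*$ does. Hence $\Delta_*$ is sharp to exponential order.

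\item[b)] \emph{The growth curve.} For every $\Delta\le\epsilon\sigma$, including $\Delta=0$,
\begin{equation}\label{curve}
\frac{\delta S_B(t,\Delta)}L\longrightarrow
\begin{cases}
0, & \chi\le\max\{\frac12,1-a\},\\
2\chi-1, & \frac12\le\chi\le a,\\
\chi+a-1, & \max\{a,1-a\}\le\chi\le1+a,\\
2a, & \chi\ge1+a .
\end{cases}
\end{equation}
The second line is a stage of rate $2\lambda$, and it occurs only if $a>\frac12$. The third line is the stage of rate $\lambda$ seen in \cite{FPPRV}. In the last line the entropy has its equilibrium value up to $o(L)$. If $\lambda(z)=0$, there is no growth at this order.

\item[c)] \emph{The noise approximation.} In \cite{FPPRV} the onset time $t_c$ is estimated from $\epsilon\sqrt{Mt_c/2}=\sigma e^{-\lambda t_c}$, which gives $\lambda t_c/L\to(1-a)_+$. By (\ref{curve}) the true value is $\max\{\frac12,1-a\}$. The estimate is therefore correct exactly when $a\le\frac12$. The values $\sigma=10^{-2}$, $\epsilon=10^{-4}$ used there lie on this borderline.

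\item[d)] \emph{Interpretation.} Before it folds, the cloud has length $\sigma e^{\lambda t}$. The force between two of its particles is then of order $\epsilon\sigma e^{\lambda t}$, rather than $\epsilon$. Once this force sets the width of the cloud, length and width grow together. This gives the rate $2\lambda$, in agreement with the linear theory of \cite{BHY,WDRB}. After the folding the width stays at $\epsilon$, and only the length grows.
\end{itemize}

\section{Derivation of the results}

The letters $C$ and $c$ denote positive constants, which may change from line to line. They do not depend on $\epsilon$.

\subsection{Reduction to fixed $N$ and finite $b$}

The initial density satisfies $f_0\le C\sigma^{-2}$ and $|\nabla\log f_0|\le C\sigma^{-2}$. By (\ref{jaynes}), $S_B/L$ is therefore bounded, uniformly in $z$ and $N$.

The derivative of the inverse of (\ref{model}) has column sums bounded independently of $N$. By the chain rule, the density $\rho_t$ in $\Gamma$ space obeys $|\nabla_{x_1}\rho_t|\le C^t\sigma^{-2}\rho_t$. Integrating over the other particles gives $|\nabla\log f_t|\le C^t\sigma^{-2}$. Consequently
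\[
|S_B(t,\Delta)-S_B(t,0)|\le\sqrt2\qquad\text{if }\Delta\le\sigma^2C^{-t}.
\]
The case $b=\infty$ thus follows from the case of a large finite $b$. From now on $b<\infty$, and all discrete variables whose entropy we estimate take $e^{O(L)}$ values.

Next, compare a ring of size $N_0=k_0M+1$ with any larger ring. Give both the same initial data within $k_0M/2$ sites of particle 1. Let $d_k(s)$ be the largest distance between the two solutions at time $s$, over the particles within $(k_0-k)M/2$ sites of particle 1. Then $d_0\le1$, $d_k(0)=0$ and
\[
d_k(s+1)\le Cd_k(s)+C\epsilon\,d_{k-1}(s)\qquad(1\le k\le k_0).
\]
Induction gives $d_k(s)\le(2C)^s\epsilon^k$. If $k_0>b+\tau\log(2C)$, the two values of $x_1(t)$ are within $\Delta$ for small $\epsilon$, and the two entropies differ by at most $\log9$. It is therefore enough to prove Theorem \ref{main} for each fixed $N$.

\subsection{Regular orbits}

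We use the following results of Oseledets and Pesin \cite{pesin,BP}.

\begin{itemize}
\item Up to a null set, $\{\lambda>0\}$ is a countable union of invariant sets of positive area on which $T$ is ergodic. On each of them $\lambda$ is constant and equals the Kolmogorov--Sinai entropy of the normalized area.
\item Let $\Lambda$ be one of these sets, or the set $\{\lambda=0\}$. For each $\eta>0$ there is a finite measurable function $C_\eta\ge1$, defined almost everywhere on $\Lambda$, with
\begin{equation}\label{osel}
C_\eta(T^{\pm1}y)\le e^\eta C_\eta(y),\qquad
\|DT^s(y)\|\le C_\eta(y)e^{(\lambda+\eta)|s|}\quad(s\in\mathbb Z).
\end{equation}
If $\lambda>0$, there are also two transverse invariant line fields, spanned by unit vectors $\n^\pm(y)$, such that $|DT^{\mp s}\n^\pm(y)|\le C_\eta(y)e^{-(\lambda-\eta)s}$ for $s\ge0$. In particular $|DT^s\n^+(y)|\ge e^{(\lambda-2\eta)s}/C_\eta(y)$.
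\end{itemize}

Since $S_B/L$ is bounded, we may treat one set $\Lambda$ of positive area at a time. Let $m$ be the normalized area on $\Lambda$. From now on, ``in mean'' refers to $z$ distributed according to $m$, and $\Prob_z$ is the probability at fixed $z$.

If $\lambda>0$, fix a unit vector $\n$ that is almost nowhere parallel to $\n^+$ or $\n^-$. This excludes only countably many directions. For a point $y$ write
\[
y(s)=T^sy,\qquad u(s)=DT^s(y)\n,\qquad D=u(t)\wedge\n ,
\]
where $(q,p)\wedge(q',p')=qp'-pq'$. Fix $A>\tau+(a+b)/\lambda$, or $A>\tau$ if $\lambda=0$. Given $B$, call $y$ \emph{regular} if
\begin{equation}\label{reg}
\|DT^{s'-s}(y(s))\|<Be^{\lambda|s'-s|}\quad(|s|,|s'|\le AL),\qquad |D|>e^{\lambda t}/B .
\end{equation}
The second condition is omitted if $\lambda=0$. The regular points form an open subset of $\T^2$.

For $B=e^{\kappa L}$, with any fixed $\kappa>0$, this set has $m$-measure $1-o(1)$. The first condition follows from (\ref{osel}) with small $\eta$. For the second, write $\n=\alpha\n^+(y)+\beta\n^-(y)$. Then
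\[
|D|\ge|\alpha|\,|DT^t\n^+(y)|\,|\n^+(y(t))\wedge\n|-|\beta|\,|DT^t\n^-(y)| .
\]
Since $y$ and $y(t)$ both have law $m$, the quantities $|\alpha|^{-1}$, $|\beta|$, $|\n^+(y(t))\wedge\n|^{-1}$ and $C_\eta(y)$ are bounded in probability, and the claim follows.

Letting $\kappa$ decrease slowly, we fix $B=e^{o(L)}$, with $B\ge L$, for which the regular set still has measure $1-o(1)$. We write $\alpha\lesssim\beta$, or $\alpha=\Ot(\beta)$, if $|\alpha|\le B^C\beta$. Such factors absorb constants and sums over $O(L)$ times. They cost only $o(L)$ in an entropy.

Put $y_i=z+g_i$. By the continuity of translations in $L^1$:
\begin{equation}\label{swap}
\begin{minipage}{0.85\textwidth}
the law of $(z,y_i)$, with $z\sim m$, is within $o(1)$ in total variation of the law of $(y-g_i,y)$, with $y\sim m$ independent of $g_i$.
\end{minipage}
\end{equation}
Call $g=(g_1,\dots,g_N)$ \emph{admissible} if, for every $i$, $|g_i|<B\sigma$ and $y_i$ is regular. This is an open condition. By (\ref{swap}), $\pi(z)=\Prob_z(g\text{ is not admissible})$ tends to zero in mean.

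\begin{lemma}\label{stab}
Let $y$ be regular, $|s|,|s+k|\le AL$ and $h\in\R^2$. Then the distance from $T^k(y(s)+h)$ to $y(s+k)$ is $\lesssim e^{\lambda|k|}|h|$. If $e^{\lambda|k|}|h|\le B^{-4}$, then
\[
T^k(y(s)+h)-y(s+k)=DT^k(y(s))h+\Ot(e^{2\lambda|k|}|h|^2).
\]
\end{lemma}

\begin{proof}
Let $k>0$ and let $\zeta_j=T^j(y(s)+h)-y(s+j)$, computed on $\R^2$. Taylor's formula and (\ref{reg}) give
\[
|\zeta_j-DT^jh|\le C\sum_{i<j}Be^{\lambda(j-i)}|\zeta_i|^2 .
\]
If $|\zeta_i|\le2Be^{\lambda i}|h|$ for $i<j$, the right side is at most $CB^3je^{2\lambda j}|h|^2$. When $e^{\lambda k}|h|\le B^{-4}$ this is at most $Be^{\lambda j}|h|$, and both claims follow by induction. Otherwise the first claim is trivial, because the torus is bounded. For $k<0$ use $T^{-1}$.
\end{proof}

Set $w_s=\min\{1,\sigma e^{\lambda s}\}$. The interaction vanishes when all particles coincide. Hence, for admissible $g$ and $Y(s)=(y_1(s),\dots,y_N(s))$, Lemma \ref{stab} gives
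\begin{equation}\label{force}
|W(Y(s))|\lesssim w_s\qquad(0\le s\le t).
\end{equation}

\subsection{Non-interacting particles, and the case $\lambda=0$}

Suppose first that $\lambda=0$ and that $g$ is admissible. Let $X(s)$ be the coupled orbit with $X(0)=Y(0)$, and let $\xi=X-Y$. By (\ref{reg}) and (\ref{force}),
\[
|\xi(s)|\lesssim\max_{s'<s}\big(\epsilon\sigma+\epsilon|\xi(s')|+|\xi(s')|^2\big).
\]
By induction $|\xi(s)|\le\epsilon^{1/2}\sigma$. So, at fixed $z$, the admissible values of $x_1(t)$ lie in a set of diameter $\lesssim\sigma$. By (E2),
\[
S_B\le-2\min\{a,b\}L+o(L)+\pi(z)O(L).
\]
The matching lower bound follows from (\ref{jaynes}) and $H\ge0$. The same argument applies without the interaction. This proves Theorem \ref{main} and Proposition \ref{free} on $\{\lambda=0\}$. From now on $\lambda>0$.

\begin{proof}[Proof of Proposition \ref{free}]
We must show that $H([y_1(t)]_\Delta)/L$, computed at fixed $z$, converges in mean to $2b-\Omega$.

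\emph{Upper bound.} Choose an integer $s\in[0,t]$ that maximizes
\[
r=\min\{\sigma e^{-\lambda s},\,\Delta e^{-\lambda(t-s)}\}.
\]
Up to a constant factor, $r=\min\{\sigma,\Delta,(\sigma\Delta e^{-\lambda t})^{1/2}\}$. Take a maximal $r$-separated set among the points $y_1(s)$ with $g$ admissible.

The discs of radius $r/2$ about these points are disjoint. By Lemma \ref{stab}, $T^{-s}$ maps them to within a distance $\lesssim\sigma$ of $z$. Since area is preserved, their number is $\lesssim\sigma^2/r^2$. By the same lemma, $T^{t-s}$ maps each disc of radius $r$ into a set of diameter $\lesssim\Delta$. The number of cells occupied by admissible points is therefore
\[
\lesssim\min\big\{\Delta^{-2},\ \max\{1,\ \sigma^2/\Delta^2,\ \sigma e^{\lambda t}/\Delta\}\big\}=e^{(2b-\Omega)L+o(L)} .
\]
By (E2), $H([y_1(t)]_\Delta)\le(2b-\Omega)L+o(L)+\pi(z)O(L)$.

\emph{Lower bound.} It now suffices to bound the average over $z$ from below. By (\ref{swap}) and (E1), we may take $y\sim m$ and $z=y-g_1$, and estimate $H([y(t)]_\Delta\,|\,z)$.

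Given $[y]_\sigma$, the mutual information between $y$ and $z$ is $O(1)$. Indeed, two Gaussians of covariance $\sigma^2I$ whose centres lie in one cell have bounded relative entropy. Therefore
\begin{align}
H([y(t)]_\Delta\,|\,z)&\ge H([y(t)]_\Delta\,|\,[y]_\sigma)-O(1)\nonumber\\
&\ge H([y(t)]_\Delta,[y]_\sigma)-2aL-o(L).\label{low}
\end{align}

Fix a small $\eta>0$ and a partition $\mathcal P$ into squares whose entropy rate is at least $\lambda-\eta$. Let $J$ be the set of integers $s$ such that
\[
\lambda|s|\le(a-\eta)L\qquad\text{or}\qquad\lambda|s-t|\le(b-\eta)L .
\]
With probability $1-o(1)$, the point $y$ is regular and every $y(s)$, $s\in J$, is farther than $e^{-\eta L/2}$ from the boundary of $\mathcal P$. On this event, Lemma \ref{stab} shows that the $\mathcal P$-itinerary of $y$ on $J$ can be read from the orbits of the centres of the two cells $[y]_\sigma$ and $[y(t)]_\Delta$.

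By (E2), the joint entropy in (\ref{low}) is at least the entropy of this itinerary, minus $o(L)$. The itinerary has entropy at least $(\lambda-\eta)|J|$. This follows from the chain rule, because conditioning each symbol on its entire past can only lower its entropy. Finally,
\[
\lambda|J|/L=2a+2b-\Omega+O(\eta)+o(1).
\]
Insert this in (\ref{low}) and let $\eta\to0$.
\end{proof}

\subsection{Shadowing of the coupled system}

Coupled and uncoupled orbits with the same initial point eventually separate. We compare instead orbits that satisfy one condition at each end of the time interval. The sequence $X(s)=Y(s)+\xi(s)$ is a coupled orbit if
\begin{equation}\label{bvp}
\xi_i(s+1)=T(y_i(s)+\xi_i(s))-T(y_i(s))+\epsilon W_i(Y(s)+\xi(s)).
\end{equation}
We impose the boundary conditions $\xi_i(0),\,\xi_i(t)\in\R\n$.

Let $u_i$ and $D_i$ be the quantities of Section 4.2 for the point $y_i$. Let $q_i(s)$ and $u_i^q(s)$ be the first components of $y_i(s)$ and $u_i(s)$. The response of particle 1 to particle 2 is governed by the Melnikov-type sum
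\begin{equation}
\Psi=e^{-2\lambda t}\sum_{s=1}^tu_1^q(s)\,u_2^q(s)\cos2\pi\big(q_1(s)-q_2(s)\big).
\end{equation}

\begin{lemma}\label{shadow}
For small $\epsilon$ and admissible $g$, the boundary problem (\ref{bvp}) has exactly one solution with $|\xi(s)|\le\epsilon^{1/2}w_s$ for $0\le s\le t$. It has the following properties.
\begin{itemize}
\item[(i)] $|\xi(s)|\lesssim\epsilon w_s$. In particular $|\xi(0)|\lesssim\epsilon\sigma$ and $|\xi(t)|\lesssim\Delta_*$.
\item[(ii)] Fix $\delta\in(0,1)$. Let $g'$ be admissible and differ from $g$ only by $g_j'=g_j+\theta\n$, where $|\theta|e^{\lambda t}\le e^{-\delta L}$. Then $|\xi'(s)-\xi(s)|\lesssim\epsilon|\theta|e^{\lambda s}$. If $j=2$, then
\begin{equation}\label{response}
\xi_1'(t)-\xi_1(t)=-\epsilon\theta\Big[\frac{2\pi e^{2\lambda t}}{D_1}\Psi+\Ot(e^{\lambda t-\delta L})\Big]\n .
\end{equation}
\item[(iii)] Put $\tilde x=y_1(t)+\xi_1(t)$ for admissible $g$, and $\tilde x=y_1(t)$ otherwise. At fixed $z$, the law of $\tilde x$ is within $2\pi(z)+o(1)$ in total variation of the law of $x_1(t)$.
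\end{itemize}
\end{lemma}

\begin{proof}
\emph{The linear problem.} For regular $y$, consider
\[
\xi(s+1)=DT(y(s))\xi(s)+h(s+1),\qquad \xi(0),\,\xi(t)\in\R\n .
\]
Put $v(s)=DT^{s-t}(y(t))\n$. Area preservation gives $u(s)\wedge v(s)=D\ne0$. The unique solution is
\begin{equation}\label{green}
\xi(s)=\frac{v(s)}D\sum_{s'=1}^{s}u(s')\wedge h(s')-\frac{u(s)}D\sum_{s'=s+1}^{t}h(s')\wedge v(s').
\end{equation}
By (\ref{reg}), $|\xi(s)|\le B^3\sum_{s'}e^{-\lambda|s-s'|}|h(s')|$. The operator $G:h\mapsto\xi$ therefore has norm $\lesssim1$ in each of the two norms
\[
\|\xi\|_w=\max_s|\xi(s)|/w_s,\qquad\|\xi\|_\lambda=\max_se^{-\lambda s}|\xi(s)| .
\]

\emph{Existence and (i).} Write (\ref{bvp}) as $\xi=GR(\xi)$, where $R$ consists of the Taylor remainder of $T$ and the term $\epsilon W$. By (\ref{force}), $\|GR(0)\|_w\lesssim\epsilon$. On the ball $\|\xi\|_w\le\epsilon^{1/2}$, the map $GR$ has Lipschitz constant $\lesssim\epsilon^{1/2}$. The contraction principle gives existence, uniqueness and (i). By the implicit function theorem, $\xi$ depends smoothly on $g$.

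\emph{Proof of (ii).} Let $Z=Y'-Y$ and $d=\xi'-\xi$. Only the component $j$ of $Z$ is nonzero. By Lemma \ref{stab},
\[
Z_j(s)=\theta u_j(s)+\Ot(\theta^2e^{2\lambda s}),\qquad |Z(s)|\lesssim|\theta|e^{\lambda s}\le e^{-\delta L}.
\]
Subtracting the two equations (\ref{bvp}) shows that $d=Gh$, where
\begin{equation}\label{diff}
h_i(s+1)=O\big((|Z_i|+|\xi_i|+|\xi_i'|)|d_i|+|Z_i||\xi_i|\big)+\epsilon\big[W_i(X')-W_i(X)\big].
\end{equation}
The right side is evaluated at time $s$, and $X'-X=Z+d$. Hence
\[
\|d\|_\lambda\lesssim e^{-\delta L}\|d\|_\lambda+\epsilon|\theta|,
\]
which gives $\|d\|_\lambda\lesssim\epsilon|\theta|$.

If $j=2$, then $Z_1=0$. Expanding $W_1$ about $Y$ in (\ref{diff}), we obtain
\[
h_1(s)=-2\pi\epsilon\theta\,\Big(0,\ u_2^q(s)\cos2\pi\big(q_1(s)-q_2(s)\big)\Big)+\Ot\big(\epsilon|\theta|e^{\lambda s-\delta L}\big).
\]
At $s=t$, formula (\ref{green}) reads $d_1(t)=D_1^{-1}\sum_s\big(u_1(s)\wedge h_1(s)\big)\,\n$. This gives (\ref{response}).

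\emph{Proof of (iii).} Consider the map $\Gamma(g)=g+\xi(0)$ on the admissible set. It is injective. Indeed, suppose that $\Gamma(g)=\Gamma(g')$, so that the two coupled orbits coincide. Then $Y'-Y=\xi-\xi'$ solves the boundary problem at $g$ with the interaction removed, and $\|\xi-\xi'\|_w\lesssim\epsilon$. The contraction argument applies to that problem too, and its unique small solution is zero. So $g=g'$.

The map $\Gamma$ preserves the components of the $g_i$ orthogonal to $\n$. Take (ii) at $s=0$ and let $\theta\to0$. This shows that the derivative of $\Gamma$ in the $N$ remaining coordinates is $I+\Ot(\epsilon)$. Its Jacobian is therefore $1+o(1)$.

Since $|g|\lesssim\sigma$ and $|\Gamma(g)-g|\lesssim\epsilon\sigma$, the Gaussian densities at $g$ and at $\Gamma(g)$ have ratio $1+o(1)$, uniformly. Thus $\Gamma$ carries the Gaussian measure on the admissible set to $1+o(1)$ times the Gaussian measure on its image. The claim follows, because $\tilde x$ is the state of particle 1 at time $t$ for the coupled orbit with initial data $\Gamma(g)$.
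\end{proof}

\subsection{The kicks do not cancel}

The terms of $\Psi$ have no definite sign once the cloud has folded, so we must exclude a systematic cancellation. The following lemma does this along complex unstable curves. Its index $k$ counts time backwards.

\begin{lemma}\label{entire}
Let $\bar q_k$, $\phi_k$ and $c_k$, $k\ge0$, be real numbers with $0<\sum|c_k|<\infty$. Let $\zeta_k$ be entire functions, not all identically zero, with $\zeta_k(0)=0$. Suppose that they are bounded on each disc uniformly in $k$, and that
\begin{equation}\label{rec}
\zeta_{k-1}-2\zeta_k+\zeta_{k+1}=F(\bar q_k+\zeta_k)-F(\bar q_k)\qquad(k\ge1).
\end{equation}
Then $\sum_kc_k\sin2\pi(\phi_k-\zeta_k(\theta))$ is not constant.
\end{lemma}

\begin{proof}
Suppose that it is constant. Let $j$ be the first index with $c_j\ne0$, and put
\[
I(r)=\sup_{k>j}\ \max_{|\theta|\le r}|\mathrm{Im}\,\zeta_k(\theta)|<\infty .
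\]
For real $x$ and $y$ one has $\sinh|y|\le|\sin(x+iy)|\le\cosh y$. Solving for the term with index $j$, we therefore find $|\mathrm{Im}\,\zeta_j|\le I(r)+C$ on $|\theta|\le r$. The Borel--Carath\'eodory inequality then gives
\begin{equation}\label{BC}
\max_{|\theta|\le r}|\zeta_k|\le\frac{2r}{R-r}\,\big(I(R)+C\big)\qquad(k\ge j,\ R>r).
\end{equation}
Some $\zeta_k$ with $k>j$ is nonconstant, since otherwise (\ref{rec}) would make them all vanish. By (\ref{BC}) and Cauchy's estimates, $I(r)\ge cr$ for large $r$.

Because $P$ is a nonconstant real trigonometric polynomial,
\[
|P(q+\zeta)|\ge c\,e^{2\pi|\mathrm{Im}\,\zeta|}-C\qquad(q\in\R).
\]
Use this in (\ref{rec}) for $k>j$, and bound the linear terms by (\ref{BC}). For large $r$ and $r<R\le r+1$ we obtain
\[
e^{2\pi I(r)}\le\frac{Cr\,I(R)}{R-r}.
\]
Choose $r_0$ large and set $r_{i+1}=r_i+2^{-i}$. Then $I(r_{i+1})\ge I(r_i)^3/(C2^ir_0)$. For large $r_0$ we also have $I(r_0)^2\ge2Cr_0$, so that $I(r_i)\ge2^iI(r_0)$ by induction. This contradicts $I(r_i)\le I(r_0+2)<\infty$.
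\end{proof}

\begin{lemma}\label{nondeg}
For every $\delta>0$, $\Prob_z(|\Psi|\le e^{-\delta L})\to0$ in mean.
\end{lemma}

\begin{proof}
Two consecutive positions determine a state, so that
\begin{equation}\label{twist}
|u^q(t)|+|u^q(t-1)|\ge c\,|u(t)| .
\end{equation}
For regular points we also have $e^{\lambda t}/B\le|u(t)|\le Be^{\lambda t}$.

\emph{The case $\chi<a$.} Let $g$ be admissible. The points $y_1(s)$ and $y_2(s)$ are at distance $\lesssim\sigma e^{\lambda s}$. Telescoping the two products of derivatives and using (\ref{reg}) gives $|u_2(s)-u_1(s)|\lesssim\sigma e^{2\lambda s}$. Thus
\[
\Psi=e^{-2\lambda t}\sum_su_1^q(s)^2+\Ot(\sigma e^{\lambda t}).
\]
The first term is at least $cB^{-2}$, by (\ref{twist}). The second is exponentially small in $L$. This proves the lemma in this case.

\emph{The case $\chi\ge a$.} We proceed in four steps.

\emph{Step 1: tame points.} Call $y$ \emph{$K$-tame} if, for $0\le s'\le s\le t$,
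\[
|u(s)|\le Ke^{-3\lambda(t-s)/4}|u(t)|,\qquad
\|DT^{s-s'}(y(s'))\|\le Ke^{5\lambda(s-s')/4+\lambda(t-s)/4}.
\]
The $m$-measure of the tame points tends to one when first $\epsilon\to0$ and then $K\to\infty$. To see this, take $\eta=\lambda/8$ in (\ref{osel}). The second inequality holds with $K=C_\eta(y(t))$. For the first, write $\n=\alpha\n^++\beta\n^-$ as before. Then
\[
|u(s)|\le\big(|\alpha|+|\beta|C_\eta(y)^2\big)|DT^s\n^+| ,
\]
and $|u(t)|\ge\frac12|\alpha||DT^t\n^+|$ for large $t$. Moreover
\[
|DT^s\n^+|\le C_\eta(y(t))\,e^{-(\lambda-\eta)(t-s)}|DT^t\n^+| .
\]
All the coefficients are bounded in probability, which proves the claim.

\emph{Step 2: complex curves.} The lift of $T$ is entire. For a $K$-tame point $y_*$, with vector $u_*(s)$, and for complex $\theta$, define
\[
\Xi_k(\theta)=T^{t-k}\big(y_*+\theta\n/|u_*(t)|\big)-T^{t-k}y_*\qquad(0\le k\le t).
\]
We claim that, for each $R$ and all large $t$,
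\begin{equation}\label{disc}
|\Xi_k(\theta)|\le C_{K,R}\,e^{-3\lambda k/4}\qquad(|\theta|\le R).
\end{equation}
The part of $\Xi_k$ that is linear in $\theta$ is at most $KRe^{-3\lambda k/4}$. Suppose that $|\Xi_{k'}|\le2KRe^{-3\lambda k'/4}\le1$ for all $k'>k$. By Taylor's formula, the rest of $\Xi_k$ is then at most
\[
CK^3R^2\sum_{i\ge0}e^{5\lambda i/4+\lambda k/4}\,e^{-3\lambda(k+i)/2}\le CK^3R^2e^{-5\lambda k/4}.
\]
The induction, which starts at $k=t$, therefore continues down to some $k_1$ depending only on $K$ and $R$. The last $k_1$ steps are a bounded number of iterates of an entire map with periodic derivative. This proves (\ref{disc}).

\emph{Step 3: a bound on small values.} Let $y_1$ and $y_*$ be $K$-tame, and let $\zeta_k$ be the first component of $\Xi_k$. Define
\[
\psi(\theta)=\frac d{d\theta}\sum_{k=0}^{t-1}c_k\sin2\pi\big(\phi_k-\zeta_k(\theta)\big),
\]
where $c_k=u_1^q(t-k)/|u_1(t)|$ and $\phi_k=q_1(t-k)-q_*(t-k)$. By (\ref{disc}), these functions are uniformly bounded on each disc, for large $t$.

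They also satisfy $\max_{|\theta|\le1}|\psi|\ge c_K>0$ for large $t$. Otherwise, take a sequence of counterexamples with $t\to\infty$ and $\max_{|\theta|\le1}|\psi|\to0$. By Montel's theorem and a diagonal argument, we may assume that each $\zeta_k$ converges locally uniformly. We may also assume that $c_k$, $\phi_k$ and $\bar q_k=q_*(t-k)$ converge, the last two modulo one.

The limits satisfy (\ref{rec}), which is the equation of motion. By (\ref{twist}), $|c_0|+|c_1|\ge c$ and $|\zeta_0'(0)|+|\zeta_1'(0)|\ge c$. The series converges uniformly on discs, because $|c_k|\le Ke^{-3\lambda k/4}$. Its limit is constant, which contradicts Lemma \ref{entire}.

Cartan's minimum modulus estimate \cite[Lecture 11]{levin} applies to any family of holomorphic functions that is uniformly bounded on a large disc, and whose maxima on the unit disc are bounded below. It gives constants $C_K$ and $\beta_K>0$ such that
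\begin{equation}\label{cartan}
\mathrm{Leb}\{\theta\in[-1,1]:|\psi(\theta)|\le\gamma\}\le C_K\gamma^{\beta_K}\qquad(\gamma>0).
\end{equation}

\emph{Step 4: conclusion.} Fix $K$ and $0<\delta'<\beta_K\delta$. Divide the axis of the coordinate $g_2\cdot\n$ into intervals of length $r=e^{-\lambda t-\delta'L}$. Condition on the interval containing this coordinate, and on all the other coordinates of $g$.

Suppose that the resulting segment contains an admissible configuration in which $y_1$ and $y_2$ are $K$-tame. Call its second point $y_*$. Since $\chi\ge a$, we have $r\le\sigma e^{-\delta'L+o(L)}$. So the conditional Gaussian density on the segment is at most $2/r$.

Write the points of the segment as $y_2=y_*+\theta\n/|u_*(t)|$. Then $\theta$ ranges over a subinterval of $[-1,1]$ of length at least $e^{-\delta'L}/B$, and
\[
\psi(\theta)=-\frac{2\pi e^{2\lambda t}}{|u_1(t)||u_*(t)|}\,\Psi .
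\]
By (\ref{cartan}), the conditional probability that $|\Psi|\le e^{-\delta L}$ is $\lesssim e^{(\delta'-\beta_K\delta)L}$, which tends to zero. By Step 1 and (\ref{swap}), the segments that contain no such configuration have arbitrarily small mean probability when $K$ is large.
\end{proof}

\subsection{The entropy of the interacting system}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{shadow}(iii) and (E1), we may replace $x_1(t)$ by $\tilde x$, with an error $o(L)$ in mean. Note that $\Delta_*=\epsilon w_t=e^{-b_*L+o(L)}$ and that $|\tilde x-y_1(t)|\lesssim\Delta_*$. If $b\le b_*$, it follows that
\[
H([\tilde x]_\Delta)=H([y_1(t)]_\Delta)+o(L),
\]
and Proposition \ref{free} gives the result.

Let $b>b_*$. It remains to prove that, in mean,
\begin{equation}\label{goal}
H([\tilde x]_\Delta)=H([\tilde x]_{\Delta_*})+2\log(\Delta_*/\Delta)+o(L).
\end{equation}
The upper bound follows by counting the fine cells that meet a coarse one.

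For the lower bound, fix $\delta\in(0,1)$ and put $\theta_i=g_i\cdot\n$. Divide the plane of $(\theta_1,\theta_2)$ into rectangles with sides
\[
r_1=\epsilon w_te^{-\lambda t},\qquad r_2=w_te^{-\lambda t-\delta L}.
\]
Let $\mathcal G$ record the rectangle and all the other coordinates of $g$. Both sides are at most $\sigma e^{-\delta L}$. Hence, on any atom of $\mathcal G$ that contains an admissible point, the conditional density of $(\theta_1,\theta_2)$ is at most $2/(r_1r_2)$.

Within one atom, the admissible values of $y_1(t)$ vary by $\lesssim r_1e^{\lambda t}=\Delta_*$. The same is then true of $\tilde x$, and (E2) gives
\begin{equation}\label{coarse}
H([\tilde x]_{\Delta_*}|\mathcal G)\le o(L)+\pi(z)O(L).
\end{equation}

Let $E$ be the event that $g$ is admissible and $|\Psi|>e^{-\delta L/2}$. By Lemma \ref{nondeg}, $\Prob_z(E^c)\to0$ in mean. Consider two points $g,g'\in E$ in the same atom, for which $\tilde x$ and $\tilde x'$ lie in the same cell of side $\Delta$.

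The corrections $\xi_1(t)$ and $\xi_1'(t)$ are parallel to $\n$. Lemma \ref{stab} therefore gives
\[
(\tilde x'-\tilde x)\wedge\n=(\theta_1'-\theta_1)\big[D_1+\Ot(\epsilon e^{\lambda t})\big].
\]
By (\ref{reg}), it follows that $|\theta_1'-\theta_1|\lesssim\Delta e^{-\lambda t}$.

If moreover $\theta_1'=\theta_1$, then $\tilde x'-\tilde x$ is given by (\ref{response}). On $E$, the main term in the bracket there has modulus at least $e^{\lambda t-\delta L/2}/B$, and it dominates the error. Hence
\[
|\theta_2'-\theta_2|\lesssim\Delta\,\epsilon^{-1}e^{-\lambda t+\delta L/2}.
\]
By Fubini's theorem, for every cell $c$,
\[
\Prob_z\big(\{[\tilde x]_\Delta=c\}\cap E\,\big|\,\mathcal G\big)
\lesssim\frac{\Delta^2e^{\delta L/2}}{\epsilon\,e^{2\lambda t}\,r_1r_2}
=\Big(\frac{\Delta}{\Delta_*}\Big)^2e^{3\delta L/2}.
\]
With (E3), this gives
\begin{equation}\label{fine}
H([\tilde x]_\Delta|\mathcal G)\ge2\log(\Delta_*/\Delta)-\tfrac32\delta L-o(L)-\Prob_z(E^c)\,O(L).
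\end{equation}

Finally, a fine cell meets at most four coarse ones, and conditioning lowers entropy. Therefore
\begin{align*}
H([\tilde x]_\Delta)+\log4&\ge H([\tilde x]_{\Delta_*})+H\big([\tilde x]_\Delta\,\big|\,[\tilde x]_{\Delta_*},\mathcal G\big)\\
&\ge H([\tilde x]_{\Delta_*})+H([\tilde x]_\Delta|\mathcal G)-H([\tilde x]_{\Delta_*}|\mathcal G).
\end{align*}
Insert (\ref{coarse}) and (\ref{fine}), and let $\delta\to0$. This proves (\ref{goal}).
\end{proof}

\begin{proof}[Proof of Corollary \ref{single}]
At fixed $z$, the states $x_i(t)$ and $x_j(t)$ are independent if $i$ and $j$ are more than $Mt$ sites apart. The empirical frequency of a cell of probability $p_c$ thus has variance at most $(2Mt+1)p_c/N$. By the Cauchy--Schwarz inequality, the expected $\ell^1$ distance between the histogram and the law of $[x_1(t)]_\Delta$ is at most
\[
\Big(\frac{2Mt+1}{N\Delta^2}\Big)^{1/2}\to0 .
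\]
The claim follows from (E1) and Theorem \ref{main}.
\end{proof}

\section{Conclusions and perspectives}

In the model (\ref{model}), a weak deterministic interaction acts on the Boltzmann entropy as a coarse graining at the scale $\epsilon\min\{1,\sigma e^{\lambda t}\}$. This proves, to leading order in $\log(1/\epsilon)$, the independence of the resolution that was observed in \cite{FPPRV}. It also gives the onset time, the rates and the saturation time. The interaction can be pictured as a noise of fixed strength only after the cloud has folded. For clouds narrower than $\sqrt\epsilon$ the growth begins before that, at twice the Lyapunov rate.

The result is asymptotic, and it holds in mean over the centre of the cloud. It gives no rate of convergence and makes no statement about a prescribed centre. Effects of relative size $o(1)$ are not resolved. These include the dependence on $M$ through $M\epsilon^2$ reported in \cite{FPPRV}, and the bounded entropy gain of a cloud of fixed width. To describe them one would need quantitative information on the fluctuations of the finite time Lyapunov exponents. It would also be interesting to treat particles with several degrees of freedom, for which one may expect a separate crossover for each positive exponent.

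\end{document}
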